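\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\sfS}{\mathsf{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Dic}{\mathrm{Dic}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\gAut}{\overline{\Aut}}
\renewcommand{\arraystretch}{1.15}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
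\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphisms of del Pezzo surfaces over arbitrary fields]
{Automorphisms of del Pezzo surfaces of degree 1 and 2 over arbitrary fields of characteristic not two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field of characteristic different from $2$, we determine the finite groups that are automorphism groups of del Pezzo surfaces of degree $1$ or $2$ over that field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a del Pezzo surface over a field $k$, that is, a smooth, projective, geometrically connected surface on which $-K_X$ is ample. If its degree $K_X^2$ is at most $5$, then the group $\Aut(X)$ of automorphisms defined over $k$ is finite.

When $k$ is algebraically closed, all these groups are known. The classical case of characteristic $0$ is treated in \cite{CAG} and \cite{DI}. In positive characteristic, the degrees $3$ and $4$ are due to Dolgachev and Duncan \cite{DD}. The degrees $1$ and $2$ are due to Dolgachev and Martin, in \cite{DM} for odd characteristic and in \cite{DMeven} for characteristic $2$.

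Over other fields, the answer depends on the arithmetic of $k$. Zaitsev \cite{Zaitsev} and Boitrel \cite{Boitrel} settled degree $5$. Smith \cite{Smith4,Smith3} found the groups that act on surfaces of degree $4$ and $3$ over a given field of characteristic $0$, and Vikulova \cite{Vikulova} found the largest automorphism group of a cubic surface over a given field. In degrees $1$ and $2$, the results that we know of concern particular fields. Yasinsky \cite{Yasinsky} studied group actions on real del Pezzo surfaces. Twists of plane quartics, which govern degree $2$, were computed over finite fields in \cite{MT,LRRS} and over number fields in \cite{LG}.

In this article, we remove the hypothesis that $k$ is algebraically closed from the main theorem of \cite{DM}. The field may be finite or imperfect.

\begin{theorem*}
Let $k$ be any field of characteristic $p\neq 2$.
\begin{enumerate}
\item The automorphism groups of del Pezzo surfaces of degree $2$ over $k$ are exactly the groups $\mathbb{Z}/2\mathbb{Z}\times G$, where $G$ appears in Table \ref{tbl:dp2} in the Appendix and $k$ satisfies the condition given there.
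\item The automorphism groups of del Pezzo surfaces of degree $1$ over $k$ are exactly the groups that appear in Table \ref{tbl:dp1} in the Appendix and for which $k$ satisfies the condition given there.
\end{enumerate}
\end{theorem*}

The tables contain $28$ and $34$ groups. Of these, $13$ and $8$ occur over no algebraically closed field of characteristic $p\ne2$. The theorem concerns full automorphism groups, so it cannot be obtained by listing subgroups. For example, $2\times\frakA_4$ acts on a surface of degree $2$ over every $k$ and is never the whole group. The conditions in the tables involve roots of unity and square roots, the splitting of two quaternion algebras, the existence of certain Galois extensions, and the exceptional fields $\bbF_3$, $\bbF_5$ and $\bbF_9$.

In degree $2$, we start from the classification over $\bar k$ in \cite{DM}, which is recalled in Theorem \ref{thm:geometric}. In degree $1$, we use Weierstrass equations as in \cite{DM}, and our normal forms in characteristic $3$ and $5$ are essentially the ones found there. We derive them again because we need the groups as explicit matrix groups; see also Remark \ref{rem:SD}.

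\section{Notation}

Throughout, $k$ is a field of characteristic $p\ne 2$, possibly $p=0$, with algebraic closure $\bar k$ and absolute Galois group $\Gamma$. We write $\zeta_n$ for a primitive $n$-th root of unity, $i=\zeta_4$, $\omega=\zeta_3$, and $\mu_n=\mu_n(\bar k)$. The statement $\zeta_n\in k$ includes $p\nmid n$. We use two kinds of conditions on $k$.
\begin{itemize}
\item $\sfZ_n$: the field $k$ has a cyclic Galois extension of degree $n$.
\item $\sfS_m$: the equation $x^2+my^2=-1$ has a solution in $k$.
\end{itemize}
A finite group is \emph{wild} if $p$ divides its order, and \emph{tame} otherwise. Groups are named as follows.
\begin{itemize}
\item $n$ is cyclic of order $n$, and $n^2=n\times n$. The groups $\frakS_n$ and $\frakA_n$ are symmetric and alternating.
\item $D_n$, $\Dic_n$ and $\SD_n$ are dihedral, dicyclic and semidihedral of order $n$, and $Q_8=\Dic_8$.
\item $A:B$ is a semidirect product, $A\circ B$ is a central product, and $n\wr2=n^2:2$ is a wreath product.
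\item In $3:8$, $3:D_8$ and $3:\SD_{16}$, the kernel of the action on $3$ is $4$, $2^2$ and $D_8$, respectively.
\item $\GU_2(q)\subset\GL_2(\bbF_{q^2})$ is the unitary group. The groups ${\rm L}_2(7)$ and ${\rm U}_3(3)$ are simple of order $168$ and $6048$. The latter is called ${\rm PSU}_3(9)$ in \cite{DM}.
\item $\calH$ is the Heisenberg group of order $27$. The groups $\calH:2\subset\calH:4$ are subgroups of the Borel subgroup $\calH:8$ of ${\rm U}_3(3)$.
\end{itemize}

\section{Preliminaries}

\subsection{Twists}
Let $Y$ be a del Pezzo surface of degree at most $2$, or a smooth plane quartic, over $k$. Put $\gAut(Y)=\Aut(Y_{\bar k})$. Since $Y$ has no non-zero vector fields, its automorphism scheme is finite \'etale, and so are its torsors. Hence $\Gamma$ acts on $\gAut(Y)$ with fixed group $\Aut(Y)$, and the $k$-forms of $Y_{\bar k}$ are classified by $H^1(\Gamma,\gAut(Y))$, even if $k$ is imperfect; see \cite[III.1]{Serre}. We say that $Y$ has \emph{constant group} $A$ if $\Aut(Y)=\gAut(Y)\cong A$.

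\begin{lemma}\label{lem:twist}
If $Y$ has constant group $A$, then the automorphism groups of the $k$-forms of $Y$ are the centralizers of those subgroups $B\subseteq A$ that are Galois groups over $k$.
\end{lemma}
\begin{proof}
A cocycle is a continuous homomorphism $\rho:\Gamma\to A$. For the corresponding form, $\sigma\in\Gamma$ acts on $A$ as conjugation by $\rho(\sigma)$.
\end{proof}

We call such a form a \emph{twist of $Y$ by $B$}. Condition $\sfZ_4$ holds if and only if some sum of two squares in $k$ is not a square \cite[VIII.5]{Lam}, and $\sfZ_4$ implies $\sfZ_8$ \cite{Whaples}. So $\sfZ_2$, $\sfZ_4$ and $\sfZ_8$ are equivalent when $-1$ is a sum of squares. We use this without comment when $p>0$ or when $k$ contains $i$, $\omega$ or $\sqrt{-2}$.

\subsection{Equations}\label{ss:equations}
We use the anti-canonical models of \cite[Theorem III.3.5]{Kollar}. The surfaces of degree $2$ are the double planes $w^2=F(x,y,z)$, where $C=V(F)$ is a smooth quartic over $k$. The surjection $\gAut(X)\to\gAut(C)$ has kernel generated by the Geiser involution. This involution acts as $-1$ on the lattice $K_X^\perp$ of rank $7$, so the elements of determinant $1$ on this lattice form a $\Gamma$-stable complement. Therefore
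\[
\Aut(X)\cong 2\times\Aut(C).
\]
Each element of $\Aut(C)\subset\PGL_3(k)$ has a unique lift $h\in\GL_3(k)$ with $h^*F=\det(h)F$. This \emph{canonical lift} is a homomorphism.

The surfaces of degree $1$ are the smooth hypersurfaces
\begin{equation}\label{eq:dp1}
y^2=x^3+ax^2+fx+g
\end{equation}
in $\bbP(1,1,2,3)$, where $a,f,g\in k[u,v]$ are forms of degree $2,4,6$. Smoothness implies $g\ne0$. After a weighted rescaling, an automorphism takes the form $(u,v,x,y)\mapsto(A(u,v),x+r,y)$ for a unique $A\in\GL_2(k)$ and a unique quadratic form $r$. The Bertini involution is $(A,r)=(-1,0)$.

If $p\neq3$, we always take $a=0$. Then $r=0$, and $\Aut(X)$ is the stabilizer of $(f,g)$ in $\GL_2(k)$. If $p=3$, the conditions on $(A,r)$ are
\begin{equation}\label{eq:aut3}
A^*a=a,\qquad A^*f+2ar=f,\qquad A^*g+r^3+ar^2+rA^*f=g.
\end{equation}
By averaging, a translation of $x$ defined over $k$ makes $r=0$ on any given tame subgroup of $\Aut(X)$.

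\subsection{Rotations and quaternion groups}\label{ss:binary}
Let $R\in\SL_2(k)$ have order $n\in\{3,4,6\}$ prime to $p$. Identify $k^2$ with the quadratic \'etale algebra $L=k[R]$, with norm $N(w)=w\bar w$, and let $T=\{\lambda\in L:N(\lambda)=1\}$. The $R$-invariant forms of degree less than $2n$ are spanned by the forms $N^j$ and $N^j\Tr(cw^n)$ with $c\in L$. We write $T^m$ for the group of $m$-th powers in $T$.

\begin{lemma}\label{lem:rotation}
Let $c\in L^\times$. Some reflection $w\mapsto\lambda\bar w$ with $\lambda\in T$ preserves $\Tr(cw^n)$ if and only if $\bar c/c\in T^n$. We have $T=T^2$ if and only if $\sfZ_4$ fails. If $3\mid n$ and $\sfZ_3$ fails, then $T=T^3$.
\end{lemma}
\begin{proof}
The reflection replaces $c$ by $\bar c\lambda^{-n}$. By Hilbert's Theorem 90, every element of $T$ has the form $\bar c/c$. If $N(c)=s^2$ with $s\in k$, then $\bar c/c=(\bar c/s)^2\in T^2$. Conversely, if $\bar c/c=\lambda^2$ with $\lambda\in T$, then $c\lambda\in k$ is a square root of $N(c)$. The form $N$ is $x^2+y^2$ or $x^2+3y^2$, so all its values are squares exactly when all sums of squares are squares. Finally, if $3\mid n$, the $3$-torsion of the norm one torus is generated by a power of $R$. Thus $T/T^3$ embeds in $H^1(\Gamma,\mathbb{Z}/3\mathbb{Z})$.
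\end{proof}

The group $\GL_2(k)$ has a subgroup $Q=\{\pm1,\pm I_1,\pm I_2,\pm I_3\}\cong Q_8$ if and only if the quaternion algebra $(-1,-1)$ splits, that is, if $\sfS_1$ holds. It is then unique up to conjugation. Note that $\sfS_1$ holds if $p>0$ or if $k$ contains $\omega$ or $\sqrt{-2}$. We recall the classical invariant theory of $Q$. It can be checked with $I_1=\diag(i,-i)$ and $I_2(u,v)=(v,-u)$.

Put $N_j(w)=\det(w,I_jw)$. The group $Q$ has no invariant of degree $2$. Its invariants of degree $4$ are spanned by the $N_j^2$, with the single relation $N_1^2+N_2^2+N_3^2=0$. This pencil defines the quotient map of $\bbP^1$ by $Q/\pm1$. The invariants of degree $6$ are the multiples of the squarefree form
\[
g_0=N_1N_2N_3,
\]
which is proportional to $uv(u^4-v^4)$ in the above coordinates. The element $\tau=-(1+I_1+I_2+I_3)/2$ has order $3$ and permutes the $N_j$ cyclically. We have
\begin{equation}\label{eq:GL23}
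\langle Q,\tau\rangle\cong\SL_2(3),\qquad \big\langle Q,\tau,(1+I_1)/\sqrt{-2}\big\rangle\cong\GL_2(3).
\end{equation}
The second group fixes $g_0$ and maps onto the normalizer $\frakS_4$ of $Q/\pm1$ in $\PGL_2(\bar k)$. Its three Sylow subgroups $\SD_{16}$ fix $N_1^2$, $N_2^2$ and $N_3^2$, respectively. Its elements of order $8$ are conjugate to matrices $\diag(\zeta_8,\zeta_8^3)$. Such a matrix has trace $\pm\sqrt{-2}$ and no quadratic invariant, and its only quartic invariants are the multiples of $u^2v^2$.

We call a member of the pencil \emph{tetrahedral} if it is an eigenvector of $\tau$. We call it \emph{ordinary} if it is squarefree and not tetrahedral. On the quartic invariants, $\tau$ has minimal polynomial $t^2+t+1$. Thus there are two tetrahedral members if $p\ne3$ and one if $p=3$. Counting points of $\bbP^1(k)$, we see that \emph{there is an ordinary member over $k$ if and only if $k\ne\bbF_3$}. If $\omega\in k$, a tetrahedral form $f_0$ over $k$ is fixed by $\langle Q,\omega\tau\rangle\cong\SL_2(3)$. If $p=3$, a tetrahedral form $f_0$ over $k$ is fixed by $\langle Q,\tau\rangle$.

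\section{Del Pezzo surfaces of degree $2$}

In this section, $C=V(F)$ is a smooth plane quartic over $k$ and $G=\Aut(C)$. By Section \ref{ss:equations}, we have to show that Table \ref{tbl:dp2} lists the possibilities for $G$.

\subsection{List of possible groups}
We use the following classification; see \cite[Section 4]{DM} and \cite[Theorem 6.5.2]{CAG}.

\begin{theorem}\label{thm:geometric}
Either $\gAut(C)$ is one of $1$, $2$, $3$, $2^2$, $\frakS_3$, $D_8$, $4\circ D_8$, $\frakS_4$, or $C_{\bar k}$ is one of the following curves, with the indicated group.
\[
\begin{array}{|c|l|l|}\hline
\gAut(C)&\text{Equation}&\text{Characteristic}\\ \hline\hline
6&y^3z=x^4+cx^2z^2+z^4,\quad c\ne0,\pm2&p\ne3\\
\calH:2&y^3z-yz^3=x^4+cx^2z^2,\quad c\ne0&p=3\\ \hline
9&x^3y+y^3z+z^4=0&p\neq3\\
4\circ\SL_2(3)&y^3z=x^4+z^4&p\ne3\\
4^2:\frakS_3&x^4+y^4+z^4=0\quad\text{(Fermat)}&p\ne3\\
{\rm L}_2(7)&x^3y+y^3z+z^3x=0\quad\text{(Klein)}&p\ne3,7\\
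{\rm U}_3(3)&x^4+y^4+z^4=0\quad\text{(Hermitian)}&p=3\\ \hline
\end{array}
\]
\end{theorem}

We call the last five curves \emph{special}. If $p=3$, then $C$ is Hermitian if and only if $F$ is a combination of monomials $x_j^3x_l$, a property that does not depend on the coordinates. We call the groups
\[
1,\ 2,\ 3,\ 4,\ 6,\ 2^2,\ \frakS_3,\ 2\times4,\ D_8,\ Q_8,\ 4\circ D_8,\ \frakS_4,\ \SL_2(3)
\]
\emph{small}. A \emph{homology} is an element of $\PGL_3$ conjugate to $\diag(1,1,\zeta_n)$ with $n>1$. If it is defined over $k$, then $\zeta_n\in k$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $h=\diag(-1,-1,1)$ lies in $G$, then $F$ is even in $z$ and contains $z^4$. The centralizer of $h$ in $G$ is the stabilizer of $F$ in the group $\GL_2(k)$ acting on $x,y$.
\item If $\frakA_4\subseteq G$, then $C$ is isomorphic over $k$ to a curve
\[
C_t:\quad x^4+y^4+z^4+t(x^2y^2+y^2z^2+z^2x^2)=0,
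\]
and so $\frakS_4\subseteq G$. Any given subgroup $\frakS_4$ of $G$ can be taken to act by signed permutations.
\item If $G$ contains $8$, $12$ or $2\times4$, then this subgroup contains a homology of order $4$, and $i\in k$. If $G$ contains $6$ and $p\ne3$, then $\omega\in k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A quartic that is odd in $z$ is reducible. An even one without $z^4$ is singular at $[0,0,1]$. The centralizer preserves this point and the line $z=0$, and we take the lifts that fix $z$.

(2) The canonical lift of $2^2\subset\frakA_4$ is the sum of its three non-trivial characters. An element of order $3$ permutes the eigenlines, so it is a permutation matrix after scaling. All these lifts have determinant $1$, hence fix $F$, and this gives the equation. A complement $\frakS_3$ of $2^2$ in $\frakS_4$ likewise acts by permutation matrices, up to its sign character.

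(3) For cyclic groups, inspect Theorem \ref{thm:geometric}: an element of order $8$ or $12$ has a power that is a homology of order $4$, and for $p\ne3$ the square of an element of order $6$ is a homology. A subgroup $2\times 4$ is diagonalizable over $\bar k$ by means of its canonical lift. Each of the three such subgroups of the diagonal torus contains a homology of order $4$.
\end{proof}

Every subgroup of a small group is small or $\frakA_4$. So $G$ is small unless $C_{\bar k}$ is special or $\gAut(C)=\calH:2$. We treat these two cases first.

\subsection{Forms of the special quartics}

\begin{proposition}\label{prop:special}
The automorphism groups of forms of special quartics are small or among the following.
\begin{enumerate}
\item If $p\ne3$: the groups $7$, $8$, $9$, $12$, $4^2$, $4\wr2$, $4\circ\SL_2(3)$, $4^2:\frakS_3$, ${\rm L}_2(7)$.
\item If $p=3$: the groups $7$, $8$, $12$, $4^2$, $3^2$, $\GU_2(3)$, $\calH:4$, ${\rm U}_3(3)$.
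\end{enumerate}
The group $3^2$ arises in this way if and only if $p=3$, $i\in k$ and $\sfZ_3$ holds. The others arise exactly under the conditions of Table \ref{tbl:dp2}.
\end{proposition}

\begin{proof}
We go through the five curves.

\smallskip
\underline{The group $9$}. A generator has three fixed points in the plane: a hyperflex, an ordinary flex, and a point off $C$. If the generator is defined over $k$, then so is each of these points, and hence $\zeta_9\in k$. Conversely, if $\zeta_9\in k$, the model in Theorem \ref{thm:geometric} has constant group.

\smallskip
\underline{The group $4\circ\SL_2(3)$}. The only subgroups that are not small are $12$ and the whole group. Both force $\zeta_{12}\in k$. In that case, the curve $z^4=f_0(x,y)$ has constant group $4\circ\SL_2(3)$. The centralizer of a subgroup $B$ is $12$ exactly when $B$ is cyclic of order divisible by $3$. Now apply Lemma \ref{lem:twist}.

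\smallskip
\underline{The Klein quartic}. Subgroups of order prime to $7$ lie in $\frakS_4$. The canonical lift of an element of order $7$ has trace $(-1\pm\sqrt{-7})/2$, so we may assume $\sqrt{-7}\in k$. Then the three-dimensional representation of ${\rm L}_2(7)$ is defined over $k$ \cite[Section 1]{Elkies}, and its invariant quartic has constant group. A subgroup $7$ is its own centralizer. So only $B=1$ and $B=7$ have centralizers of order divisible by $7$.

\smallskip
\underline{The Fermat quartic}. Suppose $i\notin k$. Then $G$ has no abelian subgroup of order $8$, by Lemma \ref{lem:basic} and because $2^3$ does not embed in $\PGL_3$. Hence $|G|$ divides $24$. Since $G$ has no element of order $6$ and is not $\frakA_4$, it is small.

If $i\in k$, the Fermat equation has constant group. The centralizers of the non-trivial elements are $3$, $2\times4$, $8$, $4^2$ and $4\wr2$, and two distinct subgroups $4\wr2$ meet in $4^2$. So a proper centralizer is $4\wr2$ or a subgroup of $3$, $8$ or $4^2$. The groups $8$, $4^2$ and $4\wr2$ are centralizers of elements of order $8$, $4$ and $2$, and their own centralizers are $2$-groups. Thus each of them occurs if and only if $\sfZ_2$ holds.

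\smallskip
\underline{The Hermitian quartic}. We use the list of centralizers in \cite[p.~14]{ATLAS}. If $i\notin k$, some element of $\Gamma$ is non-trivial on $\bbF_9$ and acts on ${\rm U}_3(3)$ as an outer automorphism. The six classes of outer automorphisms have fixed groups of order $24,24,3,4,6,6$. The first two fixed groups are $\frakS_4$ and $\SL_2(3)$, as one sees from $x^4+y^4+z^4$ and $z^4+x^3y-xy^3$ over $\bbF_3$. So $G$ is small.

If $i\in k$, the Fermat equation has constant group ${\rm U}_3(3)$. Homologies, which have order $2$ or $4$, have centralizer $\GU_2(3)$. Transvections have centralizer $\calH:4$. The other non-trivial elements have order $3,4,6,7,8,12$ and centralizer $3^2,4^2,12,7,8,12$, respectively.

Suppose that $G$ lies in two distinct non-abelian centralizers of non-trivial elements. Then it fixes two distinct points of $\bbP^2(\bbF_9)$, the centres of these elements. If the line joining them is not tangent to $C$, then $G$ also fixes its pole and lies in $4^2$ or $8$. Otherwise, $G$ fixes the point of tangency and another point of the line, so it lies in a Borel subgroup $3:8$ of $\GU_2(3)$. This subgroup has the same centralizer as $\GU_2(3)$, so it is not itself a centralizer. Its proper subgroups lie in $8$ or $12$. This proves that (2) is complete.

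Finally, let $G$ be the centralizer of $B$. Then $B$ centralizes $G$. So $B=7$ if $G=7$, and $B$ is $6$ or $12$ if $G=12$. It is a non-trivial $2$-group if $G$ is $8$, $4^2$ or $\GU_2(3)$, and a non-trivial $3$-group if $G$ is $3^2$ or $\calH:4$. The conditions are therefore necessary. Twisting by cyclic groups shows that they are sufficient.
\end{proof}

\subsection{Subgroups of $\calH:2$}
Let $p=3$. For $c,e\in k^\times$, the quartic with affine equation
\begin{equation}\label{eq:AS}
y^3-ey=x^4+cx^2
\end{equation}
has $\gAut(C)=\calH:2$. Direct substitution shows that its $54$ automorphisms are
\[
(x,y)\mapsto(\pm x+\lambda^3,\ y\pm\lambda x-\lambda^4+\nu),\qquad \lambda\in\Lambda,\quad \nu^3=e\nu,
\]
where $\Lambda$ is the group of roots of $\lambda^9-c\lambda^3+e\lambda$. The condition $c\ne0$ says that $\Lambda$ is not an $\bbF_9$-line.

\begin{proposition}\label{prop:heisenberg}
Let $p=3$. If $\gAut(C)=\calH:2$, then $G$ is small or one of $3^2$, $3\times\frakS_3$, $\calH:2$. These three groups and the group $6$ are automorphism groups of quartics exactly under the conditions of Table \ref{tbl:dp2}.
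\end{proposition}

\begin{proof}
Let $\gAut(C)=\calH:2$, and let $\calZ$ be the centre of $\calH$. The nine involutions generate $\calH:2$, and conjugation makes them an affine plane under $\calH/\calZ$. They induce distinct automorphisms of $\calH$. So $\calH\subseteq G$ implies $G=\calH:2$. This gives the first assertion, since the remaining subgroups are $1,2,3,6,\frakS_3,3^2$ and $3\times\frakS_3$.

We show that the conditions are necessary. For finite $k$, the group $\calH/\calZ$ acts faithfully on $C/\calZ\cong\bbP^1_k$ by translations. By \eqref{eq:AS}, these translations do not form an $\bbF_9$-line. Hence $\Gamma$ acts non-trivially on $\calH/\calZ$ if $k$ is $\bbF_3$ or $\bbF_9$. In particular, $G\ne\calH:2$ over these fields.

Suppose that $G\ne\calH:2$ contains a subgroup $E\cong3^2$. Each involution inverts exactly one of the three non-central subgroups of order $3$ in $E$. This divides the plane of involutions into three $\Gamma$-stable lines with direction $E/\calZ$, and $\Gamma$ acts on each line by translations. The action on the plane is non-trivial, so $\sfZ_3$ holds. If $k=\bbF_3$, the linear part of Frobenius is non-trivial. So Frobenius translates the three lines by three different vectors, one of which is zero. Thus $G\ne 3^2$ over $\bbF_3$.

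Now let $C$ be any quartic with $G=6$, and suppose that $\sfZ_2$ fails. Then $i\in k$. The curve is not Hermitian, because a subgroup $6$ of ${\rm U}_3(3)$ has abelian centralizer $12$ and so is not a centralizer. Hence $\gAut(C)=\calH:2$. The group $\Gamma$ fixes $\calZ$ and exactly one involution. It therefore acts on $\calH/\calZ$ through a subgroup of $\SL_2(3)$ without non-zero fixed vectors. This subgroup has no quotient of order $2$, so it is $\SL_2(3)$. Thus $\frakA_4$ is a Galois group over $k$.

We turn to existence. Put $c=1+t^2$ and $e=t^2$ in \eqref{eq:AS}, so that $\Lambda=\{\lambda:\lambda^3-\lambda\in\bbF_3t\}$. If $k\ne\bbF_3,\bbF_9$, take $t=\theta^3-\theta$ with $\theta\in k\setminus\bbF_9$. This curve has constant group $\calH:2$. Twisting it by an involution gives $6$, and twisting it by a non-central element of $\calH$ gives $3^2$. Over $\bbF_9$, the group $3^2$ comes from Proposition \ref{prop:special}. Over $\bbF_3$ and $\bbF_9$, we get $6$ by taking $e=1$ and $-c$ a non-square. If $\sfZ_3$ holds, there is a $t\in k$ with $t^2\ne-1$ that is not of the form $\theta^3-\theta$. Then $\Lambda\cap k=\bbF_3$ and $G=3\times\frakS_3$.

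It remains to realize $6$ when $\sfZ_2$ fails and $\frakA_4$ is a Galois group. Then $k$ has a separable extension of degree $4$ without intermediate fields. Binary quadratic forms over $k$ are isotropic, so this extension contains a $\theta\ne0$ with $\Tr\theta=\Tr\theta^2=0$. We have $\theta\notin k$, and the minimal polynomial of $\theta$ has the form $t^4-ct+e$. Here $e$ is a square, and $c\neq0$ by irreducibility. For these values $\Lambda\cap k=0$, and so $G=6$.
\end{proof}

\subsection{The small groups}

\begin{lemma}\label{lem:constant}
There is a smooth plane quartic over $k$ with constant group
\begin{enumerate}
\item $1$ and $\frakS_3$, for every $k$;
\item $\frakS_4$, if $k\ne\bbF_3$;
\item $4\circ D_8$, if $i\in k$ and $k\ne\bbF_5$;
\item $2$, $2^2$ and $D_8$, if $k$ is infinite;
\item $3$, if $p=3$ or if $k$ is infinite and contains $\omega$;
\item $6$, if $\omega\in k$.
\end{enumerate}
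\end{lemma}

\begin{proof}
(1) The trivial group is a case of the main theorem of \cite{Poonen}. For $\frakS_3$, choose $\alpha\in k$ with $\alpha(1+27\alpha)\ne0$ and put
\[
F=x^2y^2+y^2z^2+z^2x^2+\alpha(x+y+z)^4.
\]
We have $F_x-F_y=2(x-y)(z^2-xy)$. Up to permutation, the only candidates for singular points are therefore $[0,0,1]$, $[1,1,1]$ and $[1,\omega,\omega^2]$, and $F_x$ vanishes at none of them.

Write a symmetric quartic as $\alpha s_1^4+\beta s_1^2s_2+\gamma s_2^2+\delta s_1s_3$ in the elementary symmetric functions. Then $(\beta,\gamma,\delta)$ is $(0,1,-2)$ for $F$ and $(-4,2+t,4-2t)$ for $C_t$. The centralizer of $\frakS_3$ in $\PGL_3(\bar k)$ consists of the maps $\phi_b:x_j\mapsto x_j+bs_1$ with $m=1+3b\ne0$. They act by
\[
(\beta,\gamma,\delta)\mapsto\big(m^2\beta+2(2b+3b^2)\gamma+mb\delta,\ \gamma,\ m\delta\big).
\]
So they multiply $3\beta+2\gamma+\delta$ by $m^2$. This quantity is $0$ for $F$ and $-4$ for $C_t$. By Lemma \ref{lem:basic} (2), our $\frakS_3$ lies in no subgroup $\frakS_4$ of $\gAut(C)$. This excludes $\frakS_4$, $4^2:\frakS_3$ and ${\rm L}_2(7)$, since in each of them all subgroups $\frakS_3$ are conjugate.

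In $\calH:2$ and ${\rm U}_3(3)$, every element of order $3$ commutes with a transvection. A transvection that commutes with the $3$-cycle is some $\phi_b$ with $b\ne0$. For $p=3$, this map changes the coefficient $\beta=0$ of $F$ to $2b$, so it does not preserve $C$. Hence $\gAut(C)=\frakS_3$.

(2) The curve $C_t$ is smooth for $t\ne-1,\pm2$, and it is Hermitian only for $t=0$. It is the Fermat quartic only for $t=0$, because the normal subgroup $2^2$ of any $\frakS_4\subset4^2:\frakS_3$ is diagonal. The group $\frakS_4$ is its own normalizer in $\PGL_3$ and has two conjugacy classes in ${\rm L}_2(7)$. So at most two values of $t$ give the Klein quartic, and they are the roots of $t^2+3t+18$ \cite[6.5.2]{CAG}. In all, at most six values are excluded. Over $\bbF_5$, the value $t=1$ is allowed.

(3) Take $z^4=x^4+tx^2y^2+y^4$ with $t\ne0,\pm2,\pm6,\pm2\sqrt{-3}$, which is possible since $|k|\ge9$. The roots of the right-hand side have stabilizer $2^2$ in $\PGL_2(\bar k)$. So the homology $z\mapsto iz$ has centralizer $4\circ D_8$, which is defined over $k$. In the larger groups of Theorem \ref{thm:geometric}, a homology of order $4$ has a larger centralizer.

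(4) These groups act by signed permutation matrices. Among the quartics invariant under one of them, the smooth ones with no other geometric automorphisms form an open set. It is non-empty by \cite[Section 4]{DM}, so it has a $k$-point.

(5) If $\omega\in k$, argue as in (4) with $\diag(1,1,\omega)$. If $p=3$, the smooth quartic $x(y^3-yz^2)=x^3z+z^4$ admits the transvection $y\mapsto y+z$, which fixes two of its points. The transvections in $\calH:2$ and ${\rm U}_3(3)$ fix one point of the curve, and $\frakS_3$ and $\frakS_4$ contain none \cite[Section 4]{DM}. So the group is $3$.

(6) Take $c=1$ in Theorem \ref{thm:geometric}.
\end{proof}

The next result completes the proof of the first part of the main theorem.

\begin{proposition}
The small groups occur exactly under the conditions of Table \ref{tbl:dp2}.
\end{proposition}

\begin{proof}
The groups $1$, $\frakS_3$ and $6$ are covered by Lemmas \ref{lem:basic} and \ref{lem:constant} and Proposition \ref{prop:heisenberg}.

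\smallskip
\underline{Case 1}: $Q_8$ and $\SL_2(3)$. Suppose $Q_8\subseteq G$. By Lemma \ref{lem:basic} (1), condition $\sfS_1$ holds and $C$ has an equation $z^4=f(x,y)$, with $f$ a squarefree invariant of $Q$. If $i\in k$, then $4\circ D_8\subseteq G$. If $i\notin k$, the results above leave only $G=Q_8$ and $G=\SL_2(3)$. In the second case $f$ is tetrahedral, so $p=3$ or $\omega\in k$. Conversely, $f_0$ gives $\SL_2(3)$, and an ordinary $f$ gives $Q_8$. Over $\bbF_3$, the form $f$ must be a multiple of $f_0=x^3y-xy^3$. Then $C$ is Hermitian and $G=\SL_2(3)$.

\smallskip
\underline{Case 2}: $4\circ D_8$ and $2\times4$. Both groups require $i\in k$. For $4\circ D_8$, it remains to exclude $\bbF_5$. By Case 1, the form $f$ is then a multiple of $x^4+tx^2y^2+y^4$ with $t\in\{0,\pm1\}=\{0,\pm6\}$. Its roots are harmonic, so $C$ is a form of the Fermat quartic. We saw that $4\circ D_8$ is not a centralizer in $4^2:\frakS_3$.

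A quartic with an action of $2\times4$ has an equation $z^4=\alpha x^4+\beta x^2y^2+\gamma y^4$. If $\sfZ_2$ fails, we can scale to $\alpha=\gamma$ and exchange $x$ and $y$, so $G\ne2\times4$. If $\sfZ_2$ holds, twist the curve of Lemma \ref{lem:constant} (3) by a non-central involution. Over $\bbF_5$, twist the Fermat quartic by a transposition instead.

\smallskip
\underline{Case 3}: $2$, $2^2$, $D_8$ and $\frakS_4$. We may assume that $k$ is finite. The group $2$ is the centralizer of an involution in $\frakS_3$, and $2^2$ and $D_8$ are centralizers of involutions in $\frakS_4$. By Lemma \ref{lem:constant}, only $2^2$, $D_8$ and $\frakS_4$ over $\bbF_3$ remain. There, $x^4+y^4+z^4$ gives $\frakS_4$. A quartic with an action of $D_8$ has an equation
\[
z^4+\alpha z^2(x^2+y^2)+\beta(x^4+y^4)+\gamma x^2y^2=0.
\]
Smoothness requires $\beta\ne0$, $\gamma\ne\pm2\beta$, $\alpha^2\ne4\beta$ and $\alpha^2\ne2\beta+\gamma$. Over $\bbF_3$, this forces $\alpha=\gamma=0$. The curve is then Hermitian, and it is preserved by the special orthogonal group $\frakS_4$ of $z^2+\beta(x^2+y^2)$. So $D_8$ does not occur. It also follows that the non-Hermitian curve $x^4+y^4+y^2z^2-z^4=0$ has group $2^2$.

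\smallskip
\underline{Case 4}: the group $3$. If $\sfZ_3$ holds, for example if $k$ is finite, twist a curve with constant group $\frakS_3$. Together with Lemma \ref{lem:constant} (5), this proves sufficiency. Suppose that $p\neq3$, $\omega\notin k$ and $\sfZ_3$ fails. The canonical lift of an element of order $3$ is $\diag(R,1)$ with $R\in\SL_2(k)$. In the notation of Section \ref{ss:binary},
\[
F=\alpha z^4+\beta z^2N+\gamma N^2+z\Tr(cw^3),
\]
and $c\neq0$ because $C$ is geometrically irreducible. By Lemma \ref{lem:rotation}, $G$ contains an involution.

\smallskip
\underline{Case 5}: the group $4$. If $\sfZ_4$ holds and $k\ne\bbF_3$, twist a curve with constant group $\frakS_4$. Over $\bbF_3$, the curve $z^4=xy(x^2+xy-y^2)$ admits $(x,y)\mapsto(y,-x)$. It is not Hermitian, so its group contains neither $Q_8$ nor $D_8$, and is therefore $4$.

Now suppose that $\sfZ_4$ fails and $G=4$. If a generator is not a homology, it has a lift $\diag(R,1)$ with $R\in\SL_2(k)$. Then $F=z^4+\beta z^2N+\gamma N^2+\Tr(cw^4)$, and $c\in L^\times$ by smoothness. Lemma \ref{lem:rotation} gives a reflection in $G$, a contradiction. So the generator is a homology. Hence $i\in k$, every element of $k$ is a square, and $C$ is given by $z^4=f(x,y)$.

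Over such a field, every element of $\PGL_2(k)$ that preserves the roots of $f$ lifts to $C$. The group $\Gamma$ permutes the three involutions of $\bbP^1$ that induce double transpositions of the roots. It must do so without fixed points, so $\sfZ_3$ holds. Conversely, if $\sfZ_3$ holds, let $f$ be the product of an irreducible separable cubic form and a general linear form. Then $\gAut(C)=4\circ D_8$ as in Lemma \ref{lem:constant} (3). None of the three involutions is defined over $k$, so $G=4$.
\end{proof}

\section{Del Pezzo surfaces of degree $1$}

In this section, $X$ is given by \eqref{eq:dp1}. We put $t=v/u$ and $P=u^2+v^2$.

\subsection{List of possible tame groups}
With $\GL_2(3)$ as in \eqref{eq:GL23}, consider the following subgroups of $\GL_2(\bar k)$:
\begin{gather*}
M_1=\mu_3\times\GL_2(3),\qquad M_2=\mu_6\wr2,\qquad M_3=\diag(\mu_4,\mu_6),\\
M_4=\{\diag(\alpha,\beta):\alpha^4=\alpha\beta^5=1\},\qquad M_5=\{\diag(\alpha,\beta):\alpha^6=\alpha\beta^5=1\}.
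\end{gather*}

\begin{lemma}\label{lem:tame}
Let $X$ be smooth, and let $G\subset\GL_2(\bar k)$ be a tame group that fixes $a$, $f$ and $g$. Then $G$ is conjugate to a subgroup of some $M_j$.
\end{lemma}

\begin{proof}
The image of $G$ in $\PGL_2(\bar k)$ is cyclic, dihedral, $\frakA_4$, $\frakS_4$ or $\frakA_5$.

If it is cyclic, we may take $G$ diagonal. As $[1,0,0,0]$ is not a singular point of $X$, one of the monomials $u^4,u^6,u^5v$ occurs in $f$ or $g$, and $G$ fixes it. Likewise, $G$ fixes one of $v^4,v^6,uv^5$. If $G$ fixes $u^4$ and $v^4$, then it also fixes one of $u^2,uv,v^2$, because it fixes a monomial of $g$. Up to exchanging $u$ and $v$, the group $G$ thus fixes one of the pairs
\begin{equation}\label{eq:pairs}
(u^5v,uv^5),\quad(u^6,v^6),\quad(u^4,v^6),\quad(u^4,uv^5),\quad(u^6,uv^5).
\end{equation}
The first pair gives $\mu_3\times\langle\diag(\zeta_8,\zeta_8^3)\rangle\subset M_1$. The others give subgroups of $M_2,\dots,M_5$.

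If the image is dihedral, $G$ is generated by a diagonal subgroup $D$ of index $2$ and an anti-diagonal matrix $h$. The set of monomials fixed by $D$ is symmetric in $u$ and $v$. By the previous paragraph, $D$ fixes one of the first two pairs in \eqref{eq:pairs}. For the first pair, $G$ fixes $u^5v+h^*(u^5v)$, which becomes $g_0$ after scaling the variables. The monomial stabilizer of $g_0$ is $\mu_3\times\SD_{16}\subset M_1$. For the second pair, $h^2$ is a scalar in $\mu_6$, so $G\subseteq M_2$ after scaling $v$.

In the remaining cases, the roots of $g$ form an orbit of length $6$. So we may take $g=g_0$, with the image of $G$ inside $\frakS_4$. The matrices over $\frakS_4$ that fix $g_0$ form $M_1$.
\end{proof}

\begin{corollary}\label{cor:tame}
Suppose that $G=\Aut(X)$ is tame. Then $G$ is one of
\[
2,\ 4,\ 6,\ 8,\ 10,\ 12,\ 20,\ 24,\ 30,\ 2^2,\ 2\times4,\ 2\times6,\ 2\times12,\ 3\times6,\ 6^2,
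\]
or $G$ is $K$ or $\mu_3\times K$, where $K$ is one of
\[
D_8,\ Q_8,\ \SD_{16},\ D_{12},\ \Dic_{12},\ 3:D_8,\ \SL_2(3),\ \GL_2(3).
\]
If $G$ has an abelian subgroup of exponent $e$ that is non-cyclic or of order divisible by $5$, then $\zeta_e\in k$. If $G$ has an element of order $8$, then $\sqrt{-2}\in k$.
\end{corollary}

\begin{proof}
We list the subgroups of the $M_j$ that contain $-1$. The abelian ones are given by \eqref{eq:pairs}. A non-abelian subgroup of $M_1$ lies in $\mu_3\times\SD_{16}$ or $\mu_3\times D_{12}$, or maps onto $\frakA_4$ or $\frakS_4$. This gives all $K$ except $\Dic_{12}$ and $3:D_8$. A non-abelian subgroup of $M_2=\mu_3\times(3:D_8)$ has a normal Sylow $3$-subgroup with complement $4$, $2^2$ or $D_8$. This gives $K=D_8$, $D_{12}$, $\Dic_{12}$ or $3:D_8$.

An abelian subgroup as in the statement contains a non-trivial element with an eigenvalue $1$, so it is diagonalizable over $k$. An element of order $8$ has trace $\pm\sqrt{-2}$.
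\end{proof}

\subsection{Wild automorphism groups in characteristic $5$}

\begin{proposition}\label{prop:five}
Suppose $p\ne3$. Wild groups $\Aut(X)$ exist only for $p=5$. They are $10$, $30$, $\Dic_{20}$, $\SL_2(5)$ and $\GU_2(5)$, and they occur exactly under the conditions of Table \ref{tbl:dp1}.
\end{proposition}

\begin{proof}
An element of order $p$ is $(u,v)\mapsto(u,v+u)$ in suitable coordinates over $k$. Its ring of invariants is $k[u,v^p-u^{p-1}v]$. If $p\ge7$, then $X$ is singular over $u=0$. If $p=5$, the smooth invariant surfaces are given by
\[
f=\alpha u^4,\qquad g=\beta u(v^5-u^4v-cu^5),\qquad \alpha,c\in k,\ \beta\in k^\times.
\]

Suppose that $t^5-t-c$ has a root in $k$, so that we may take $c=0$. The stabilizer of $g$ in $\GL_2(\bar k)$ is
\[
\{\lambda A:A\in\GL_2(\bbF_5),\ \lambda^6\det A=1\}\cong\GU_2(5),
\]
and here $\lambda\in\bbF_{25}=\bbF_5(\omega)$. If $\alpha=0$, then $\Aut(X)$ is $\GU_2(5)$ for $\omega\in k$ and $\SL_2(5)$ otherwise. If $\alpha\ne0$, it is the Borel subgroup $\Dic_{20}$ of $\SL_2(5)$.

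Otherwise $t^5-t-c$ is irreducible. Such a $c$ exists if and only if $\sfZ_5$ holds. The group $\Aut(X)$ fixes the only rational root of $g$. Its action on the other five roots commutes with $\Gamma$, so it acts on them by translations. Hence $\Aut(X)$ is the product of $5$ and its group of scalars. The latter is $\mu_6$ if $\alpha=0$ and $\omega\in k$, and $\mu_2$ otherwise.
\end{proof}

\subsection{Tame automorphism groups for $p\ne3$}
A surface with $f=0$ is smooth if and only if $g$ is squarefree. For $f\ne0$, the next lemma produces smooth surfaces over small fields as well as large ones.

\begin{lemma}\label{lem:scale}
Let $p\ne3$, and let $f,g$ be non-zero. Assume that no root of $f$ is a multiple root of $g$. Assume also that $\varphi=g^2/f^3:\bbP^1\to\bbP^1$ is separable, with at most three branch points other than $0$ and $\infty$. Then $y^2=x^3+s(fx+g)$ is smooth for some $s\in k^\times$.
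\end{lemma}
\begin{proof}
A singular point lies over a multiple root of $4sf^3+27g^2$. The surface is smooth over a common root of $f$ and $g$, since this root is simple for $g$. Any other multiple root is a ramification point of $\varphi$ over $-4s/27$. As $|k^\times|\ge4$, we can avoid the branch points.
\end{proof}

\begin{lemma}\label{lem:constant1}
Let $p\ne3$. There is a del Pezzo surface of degree $1$ over $k$ with constant group
\begin{enumerate}
\item $2$, $2^2$, $6$, $2\times4$, $10$, $2\times6$, $20$, $2\times12$ or $30$, if $\zeta_e\in k$ for the exponent $e$ of the group;
\item $4$, $D_8$ and $D_{12}$, for every $k$;
\item $Q_8$, if $\sfS_1$ holds, and $\SD_{16}$, if $\sqrt{-2}\in k$;
\item $3:D_8$, $\SL_2(3)$, $3\times D_8$ and $3\times D_{12}$, if $\omega\in k$;
\item $6\wr2$, if $\omega\in k$ and $p\ne5$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $f=u^4$ and $g=u^6h(t)$, with $h$ as follows.
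\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
\text{Group}&2&2^2&6&2\times4&10&2\times6&20&2\times12\\ \hline
h&t^5+t^4&t^6+t^4&t^6+t^3&t^6+t^2&t^5+1&t^6+1&t^5&t^6\\ \hline
\end{array}
\]
The stabilizer of $(f,g)$ fixes $t=\infty$. It also fixes $t=0$, which is the only multiple root of $h$ or the centre of mass of its roots. So it is diagonal, and one reads it off from the monomials. The map $\varphi=h^2$ has at most one branch point besides $0$ and $\infty$, so Lemma \ref{lem:scale} applies.

Next, consider the following pairs.
\[
\begin{array}{|c|c|c|}\hline
\text{Group}&f&g\\ \hline\hline
D_8&P^2&u^2v^2P\\
D_{12}&(u^2+uv+v^2)^2&u^2v^2(u+v)^2\\
3:D_8&u^2v^2&u^6+v^6\\
\SD_{16}&N_1^2&g_0\\
\SL_2(3)&f_0&g_0\\ \hline
Q_8&\text{ordinary}&g_0\\
4&P^2+uv(u^2-v^2)&u^2v^2P\\ \hline
\end{array}
\]
In each of the first five rows, the indicated group fixes $(f,g)$. It maps onto the group of all projective transformations that preserve the divisors of $f$ and $g$, which is $2^2$, $\frakS_3$, $D_{12}$, $D_8$ and $\frakA_4$, respectively. The only scalars fixing $(f,g)$ are $\pm1$, so it is the full stabilizer. Up to a constant, $\varphi$ is a quotient map for this projective group, branched over $0$, $\infty$ and one more point, or the square of such a map.

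In the sixth row, the stabilizer is tame by the proof of Proposition \ref{prop:five}. By Corollary \ref{cor:tame}, a stabilizer larger than $Q$ would contain $\SD_{16}$ or $\SL_2(3)$, and then $f$ would not be ordinary. Up to a constant, $\varphi=\lambda(\lambda-1)/(\lambda-\lambda_0)^3$, where $\lambda$ is the quotient map by $Q/\pm1$ branched over $0,1,\infty$. So $\varphi$ has at most two branch points besides $0$ and $\infty$.

In the last row, the stabilizer of $g$ is $\mu_3\times D_8$, and only its four rotations fix $f$. The map $\varphi$ has degree $12$, so its ramification divisor has degree $22$. The zeros and poles contribute at least $16$. The other ramification points are paired by $t\mapsto-1/t$, so they give at most three branch points. Thus Lemma \ref{lem:scale} applies to all seven rows.

In the remaining cases we take $f=0$. For $p\ne5$, the sextics $u(u^5+v^5)$ and $u^6+v^6$ give $30$ and $6\wr2$, which are maximal in Corollary \ref{cor:tame}. For the last two groups, let $\omega\in k$, so that $|k|\ge7$. If the geometric stabilizer of a squarefree sextic strictly contains $\mu_3\times D_8$ or $\mu_3\times D_{12}$, then it contains $Q_8$ or $\Dic_{12}$. The sextic is then equivalent to $g_0$ or to $u^6+v^6$, with stabilizer $M_1$, $M_2$ or $\GU_2(5)$.

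The $D_8$-invariant sextics $P(\alpha P^2+\beta u^2v^2)$ form a pencil, and three members are not squarefree. A member equivalent to a given sextic is determined by a conjugacy class of embeddings of $D_8$ into the stabilizer of that sextic. The three stabilizers above have Sylow $2$-subgroup $D_8$ or $\SD_{16}$, so each has at most $|{\rm Out}(D_8)|=2$ such classes. At most $3+2+2$ members are excluded, and any other member over $k$ gives $3\times D_8$.

Finally, consider
\begin{equation}\label{eq:D12}
g=u^6+bu^3v^3+cv^6,\qquad c\ne0,
\end{equation}
whose geometric stabilizer contains $\mu_3\times D_{12}$. It is squarefree if $b^2/c\ne4$. In each of $M_1$, $M_2$ and $\GU_2(5)$, the subgroups of order $3$ and determinant $1$ are conjugate. So $u^6+v^6$ corresponds only to $b^2/c=0$, and $g_0$ corresponds to a single value of $b^2/c$. Since $k$ has at least three non-zero squares, for each $c\in k^\times$ there is a $b\in k$ for which $g$ is squarefree with geometric stabilizer $\mu_3\times D_{12}$. For $c=1$, this group is defined over $k$.
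\end{proof}

\begin{theorem}\label{thm:tame}
If $p\ne3$, the tame groups $G=\Aut(X)$ are exactly the tame groups allowed by Table \ref{tbl:dp1}.
\end{theorem}

\begin{proof}
For the groups of Lemma \ref{lem:constant1} other than $6$ and $\SL_2(3)$, the hypothesis in that lemma is also necessary, by Corollary \ref{cor:tame} and Section \ref{ss:binary}. We treat the remaining groups of Corollary \ref{cor:tame}. For $p=5$, note that $i\in k$, that $\sfS_1$ and $\sfS_3$ hold, and that $k(\sqrt{-2})=k(\omega)$.

\smallskip
\underline{Case 1}: groups containing $Q_8$. Here $g$ is a multiple of $g_0$. Suppose $f=0$. If $p=5$, we may take $Q\subset\SL_2(\bbF_5)$. Then $g$ is a multiple of $uv^5-u^5v$, and $G$ is wild. If $p\ne5$, then $G=M_1\cap\GL_2(k)$. By \eqref{eq:GL23}, this is $\mu_3(k)\times\GL_2(3)$ if $\sqrt{-2}\in k$, and $\mu_3(k)\times\SL_2(3)$ otherwise.

Suppose $f\ne0$. Then $G$ contains neither $\mu_3$ nor $\tau$. So $G$ is $Q_8$ or $\SD_{16}$, or it is $\SL_2(3)$ with an element of determinant $\omega$, and then $\omega\in k$. This gives the entries for $\SL_2(3)$, $\GL_2(3)$ and their products with $3$. It also shows that $3\times Q_8$ and $3\times\SD_{16}$ never occur.

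\smallskip
\underline{Case 2}: $\Dic_{12}$ and $3\times\Dic_{12}$. The group $\Dic_{12}$ embeds in $\GL_2(k)$ if and only if the quaternion algebra $(-1,-3)$ splits, that is, if $\sfS_3$ holds. In suitable coordinates over $k(\omega)$, its invariants of degree $4$ and $6$ are spanned by $u^2v^2$ and $u^6+v^6$. If $\omega\in k$, it follows that $3:D_8\subseteq G$. So $3\times\Dic_{12}$ never occurs, and $\Dic_{12}$ requires $\omega\notin k$. Conversely, let $\omega\notin k$, and apply Lemma \ref{lem:scale} to non-zero invariants $f,g$ over $k$. Then $\gAut(X)=3:D_8$. This group contains $2\times6$, so not all of it is defined over $k$. Hence $G=\Dic_{12}$.

\smallskip
\underline{Case 3}: $8$, $12$ and $24$. These groups contain an element with eigenvalues $\pm i$, so they belong to the first pair in \eqref{eq:pairs}. In particular, their elements of order $3$ are scalars. So $k$ contains $\sqrt{-2}$, $\omega$, or both, respectively. If $\sfZ_2$ fails, then $G$ is diagonal over $k$, and
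\[
f=\alpha u^2v^2,\qquad g=uv(b_0u^4+b_1u^2v^2+b_2v^4),\qquad b_0b_2\ne0.
\]
These forms are also fixed by $(u,v)\mapsto(\lambda v,u/\lambda)$ with $\lambda^4=b_2/b_0$, a contradiction. If $\sfZ_2$ holds, start from a surface with constant group $\SD_{16}$, $3\times D_8$ or $M_1$, respectively; for $p=5$, replace $M_1$ by $\GU_2(5)$. Each of these groups has an element of order $4$ with the required centralizer, and we twist by it.

\smallskip
\underline{Case 4}: $3\times6$ and $6^2$. Here $\omega\in k$, $f=0$, and $g$ is proportional to a form \eqref{eq:D12}. An anti-diagonal matrix over $k$ fixes $g$ if and only if $c$ is a sixth power. By Kummer theory, some $c\in k^\times$ is not a sixth power exactly when $\sfZ_2$ or $\sfZ_3$ holds. So this condition is necessary. Given such a $c$, the choice of $b$ made after \eqref{eq:D12} gives $3\times6$. The sextic $u^6+v^6$ has constant group $M_2$ or $\GU_2(5)$, and twisting by $\diag(1,-1)$ or $\diag(1,\omega)$ gives $6^2$.

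\smallskip
\underline{Case 5}: the group $6$, with $\omega\notin k$. A generator has determinant $1$. In the notation of Section \ref{ss:binary}, $f=\alpha N^2$ and $g=\beta N^3+\Tr(cw^6)$ with $c\ne0$. If $\sfZ_3$ and $\sfZ_4$ both fail, Lemma \ref{lem:rotation} gives an additional reflection. If $\sfZ_3$ holds, twist a surface with constant group $D_{12}$.

If $\sfZ_4$ holds, which is automatic here for $p=5$, take $\alpha=\beta=1$ and $\bar c/c\notin T^2$. In the coordinate $s=w/\bar w$ we have $\varphi=(1+cs^3+\bar cs^{-3})^2$, so Lemma \ref{lem:scale} applies. An automorphism preserves $N^2$, so it is $w\mapsto\lambda w$ or $w\mapsto\lambda\bar w$. It then preserves both summands of $g$, and hence $\lambda\in T$. Lemma \ref{lem:rotation} excludes the reflections, so $G=6$.
\end{proof}

\subsection{Automorphism groups in characteristic $3$}
Let $p=3$. We take $Q\subset\SL_2(\bbF_3)$, with $N_1$ proportional to $P$ and $g_0=P(u^4+v^4)$. Two smoothness criteria follow directly from the partial derivatives of \eqref{eq:dp1}. In the second, derivatives are taken in an affine coordinate.
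\begin{itemize}
\item If $f=0$, $a\ne0$, and $g$ is squarefree and vanishes at the roots of $a$, then $X$ is smooth.
\item If $a=0$, then $X$ is smooth if and only if $f\ne0$ and $(g')^3\ne(f')^3g$ at each root of $f$.
\end{itemize}
Let $H_0\subset\gAut(X)$ be the kernel of $(A,r)\mapsto A$. By \eqref{eq:aut3}, it has order $3$ if $a=0$ and $-f$ is a square over $\bar k$, and it is trivial otherwise. The next lemma is a version of the results of \cite[Section 5]{DM}.

\begin{lemma}\label{lem:wild3}
If $\gAut(X)$ is wild, then one of the following holds in suitable coordinates over $\bar k$.
\begin{enumerate}
\item $a\ne0$, and $\gAut(X)$ is $6$ or $3\times6$.
\item $a=0$, $f$ is squarefree, and $\gAut(X)$ is $6$ or $\SL_2(3)$.
\item $a=0$, $f=-u^2v^2$, and $\gAut(X)=H_0:K$, where $K$ lies in a monomial group $\SD_{16}$. If $\diag(i,-i)\in K$, then $K=\SD_{16}$.
\item $a=0$, $f=-u^4$, and $\gAut(X)=H_0:K$ with $K\subseteq M_4$. If $5$ divides $|K|$, then $K=M_4$.
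\end{enumerate}
In (3) and (4), the coordinates are chosen so that $g$ contains none of $u^6,u^3v^3,v^6$, and in (4) also not $u^2v^4$. The group $K$ is then the stabilizer of $(f,g)$. It acts on $H_0$ as it acts on $uv$ and $u^2$, respectively.
\end{lemma}

\begin{proof}
Suppose $H_0\ne1$, so that $f$ is $-u^2v^2$ or $-u^4$. By smoothness, $g$ contains $uv^5$, and in the first case also $u^5v$. In the first case, all matrices $A$ are monomial. In the second, a unique translation of $t$ removes $u^2v^4$ from $g$. Since $r^3+fr$ never contains this monomial, all $A$ are then diagonal.

In both cases, we can remove $u^6,u^3v^3,v^6$ from $g$ by adding some $r^3+fr$. Moreover, $r^3+fr$ is zero if it contains none of these three monomials. So \eqref{eq:aut3} splits into $A^*g=g$ and $r^3+fr=0$, and $\gAut(X)=H_0:K$. In the first case, $K$ fixes the part of $g$ spanned by $u^5v$ and $uv^5$, whose monomial stabilizer is $\SD_{16}$. This part is all of $g$ if $\diag(i,-i)\in K$. In the second case, $K$ fixes $u^4$ and $uv^5$, and $g$ is a multiple of $uv^5$ if $\diag(1,\zeta_5)\in K$.

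Now suppose $H_0=1$. Then $\gAut(X)$ embeds in $\GL_2(\bar k)$ and contains a translation $t\mapsto t+s$ with $s\neq0$. If $a=0$, then $f$ is invariant under this translation and is not a square, so it is squarefree. The scalars in $\gAut(X)$ form a tame group, so they fix a non-zero sextic as well as $f$, and they are $\pm1$. An element inducing a transposition of the roots of $f$ would be $\diag(\alpha,-\alpha)$ in coordinates where $f=uv(u^2-v^2)$. Then $\alpha^4=-1$, and its square would be a scalar of order $4$. So $\gAut(X)/\pm1$ is $3$ or $\frakA_4$. The group $\gAut(X)$ is generated by $-1$ and unipotent matrices, so it lies in $\SL_2(\bar k)$. This gives (2).

If $a\ne0$, we may take $a=u^2$ and, after translating $x$, $f=f_3uv^3+f_4v^4$. For the given translation, the second equation in \eqref{eq:aut3} gives $f_4=0$ and $r=f_3s^3u^2$. The coefficient of $u^2v^4$ in the third equation shows that $g$ does not contain $uv^5$. Smoothness over $u=0$ then forces $f_3\ne0$. Any $A$ is triangular, and its diagonal entries satisfy $\alpha^2=\alpha\beta^3=1$. So $\pm A$ is a translation. The coefficient of $u^6$ in the third equation is a polynomial of degree $9$ in $s$, so there are at most nine translations. This gives (1).
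\end{proof}

Together with Proposition \ref{prop:five} and Theorem \ref{thm:tame}, the next result proves the second part of the main theorem.

\begin{theorem}
If $p=3$, the groups $G=\Aut(X)$ are exactly those allowed by Table \ref{tbl:dp1}.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:tame} and Lemma \ref{lem:wild3}, the candidates are
\begin{gather*}
2,\ 4,\ 8,\ 10,\ 20,\ 2^2,\ 2\times4,\ D_8,\ Q_8,\ \SD_{16},\ 6,\ 3\times6,\ \SL_2(3),\\
2\times6,\ 12,\ \Dic_{12},\ 3:8,\ 3\times D_8,\ 3:Q_8,\ 3:\SD_{16},\ 30,\ 5\times\Dic_{12}.
\end{gather*}
The groups in the second line contain $H_0\neq1$.

\smallskip
\underline{Necessity}. As in Corollary \ref{cor:tame}, the group $2\times4$ forces $i\in k$. An element of order $5$ forces $\zeta_5\in k$, and then $\zeta_{20}\in\bbF_{81}\subseteq k$. The group $3\times6$ occurs only in case (1) of Lemma \ref{lem:wild3}, where it embeds in $\GL_2(k)$. So it requires $k\ne\bbF_3$.

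If $Q_8\subseteq G$, we may assume that $a=0$, that $f$ is $Q$-invariant, and that $g$ is a multiple of $g_0$. If $f$ has a multiple root, then $\SD_{16}\subseteq G$. If $f$ is tetrahedral, then $\SL_2(3)\subseteq G$. So $3:Q_8$ never occurs, and $Q_8$ requires $k\ne\bbF_3$.

If $G$ is $8$, $\SD_{16}$ or $20$, its invariants show that $a=0$ and that $f$ is a constant times the square of a form over $k$. Since $H_0\not\subseteq G$, the field $k$ contains a non-square, and $\sfZ_2$ holds.

Let $G$ be $12$, $3:8$ or $3\times D_8$. Then we are in case (3), and $G$ has an element of order $4$ that centralizes $H_0$. Its matrix $I$ is $\pm\diag(i,-i)$ over $\bar k$, so $K=\SD_{16}$. The automorphism group of $\SD_{16}$ is a $2$-group. So if $\sfZ_2$ fails, $\Gamma$ acts trivially on $\gAut(X)/H_0$. It then acts trivially on the unique Sylow $2$-subgroup $D_8$ of the centralizer of $H_0$, and $D_8\subseteq G$. Thus $12$ and $3:8$ require $\sfZ_2$.

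Next, the matrix $1+I$ lies in $K$, has order $8$, and is defined over $k$. Its three lifts to $\gAut(X)$ form a torsor under the constant group $H_0$. If $\sfZ_3$ fails, they are defined over $k$. Thus $12$ and $3\times D_8$ require $\sfZ_3$. Similarly, if $G=30$, then $K=M_4$ is diagonal in an eigenbasis of an element of order $5$, so all its matrices are defined over $k$. The lifts of a generator of $K$ show that $\sfZ_3$ holds.

\smallskip
\underline{Existence}. The following surfaces have constant group $G$ under the stated condition.
\[
\begin{array}{|c|c|c|c|c|}\hline
G&a&f&g&\text{Condition}\\ \hline\hline
2&u^2&0&uv(u^4+v^4)&\\
10&u^2&0&u(u^5+v^5)&\zeta_5\in k\\
2^2&P&0&P(u^4+u^2v^2-v^4)&\\
D_8&P&0&g_0&\\ \hline
2\times4&0&u^4+v^4&v^6&i\in k\\
\SL_2(3)&0&uv(u^2-v^2)&g_0&\\
3:\SD_{16}&0&-P^2&g_0&\\
5\times\Dic_{12}&0&-u^4&uv^5&\zeta_5\in k\\ \hline
6&0&-u^4&uv^5+u^4v^2&\\
2\times6&0&-u^2v^2&uv(u^4+v^4)+u^2v^2P&\\
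\Dic_{12}&0&-u^2v^2&uv(u^4-v^4)+u^2v^2P&\\ \hline
4&uv&u^4&uv^5&i\in k\\
3\times6&u^2&uv^3&v^6+bu^3v^3+cu^5v&k\ne\bbF_3\\ \hline
\end{array}
\]
Let us verify this. The surfaces in the first three blocks are smooth by the two criteria. In the first block, \eqref{eq:aut3} gives $r=0$. If $a=u^2$, the stabilizer is diagonal because $g$ does not contain $u^2v^4$. If $a=P$, the stabilizer lies in the orthogonal group of $P$ and contains $2^2$. So it is $2^2$ or $D_8$, and it is $D_8$ exactly when $(u,v)\mapsto(v,-u)$ fixes $g$. In the second block, $G$ visibly acts and is maximal among the candidates. In the third block, the equations are in the normal form of Lemma \ref{lem:wild3}. There $K$ is generated by $-1$ together with the identity, $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(v,-u)$, respectively.

For $G=4$, the surface is smooth over $u=0$. In the chart $u=1$, the partial derivatives of $x^3+tx^2+x+t^5$ vanish only at $x=t=\pm1$, where its value is non-zero. A matrix that fixes $uv$, and fixes $u^4$ modulo $uv$, is a power of $\diag(i,-i)$.

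For $G=3\times6$, choose an additive subgroup $W\subseteq k$ of order $9$, and define $b$ and $c$ by $s^9+bs^3+cs=\prod_{w\in W}(s-w)$. The partial derivative in $t$ is $c\ne0$. Over $u=0$, the only candidate for a singular point has $x=-1$, and the partial derivative in $u$ is non-zero there. So $X$ is smooth. By \eqref{eq:aut3}, the maps $(t,x)\mapsto(t+s,x+s^3)$ with $s\in W$ are automorphisms.

If $i\notin k$, then $\sfZ_4$ holds, and we obtain $4$ by twisting the surface with group $D_8$. In $3:\SD_{16}$, the centralizers of $\langle1+I_1\rangle$, $\langle I_1\rangle$, $H_0$ and $H_0\times\langle I_1\rangle$ are $8$, $3:8$, $3\times D_8$ and $12$. In $5\times\Dic_{12}$, the centralizers of elements of order $4$ and $3$ are $20$ and $30$. So Lemma \ref{lem:twist} realizes these six groups. For a non-square $d\in k$, the triple $(a,f,g)=(0,-dP^2,g_0)$ gives $\SD_{16}$.

Finally, let $k\ne\bbF_3$ and let $f$ be an ordinary invariant of $Q$. The group $Q$ is transitive on the roots of $f$, and $g_0$ does not vanish there. So the triple $(0,sf,g_0)$ gives a smooth surface for all but at most one $s\in k^\times$. Every candidate that strictly contains $Q_8$ forces $f$ to be a square or tetrahedral. Hence this surface has group $Q_8$.
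\end{proof}

\begin{remark}\label{rem:SD}
For algebraically closed $k$, the tables give the lists of \cite{DM}, with one change. The group of order $16$ of Type IX in degree $1$ is written there as $D_{16}$. It is semidihedral: it is generated by $\diag(\zeta_8,\zeta_8^3)$ and the exchange of $u$ and $v$, and Lemma \ref{lem:tame} excludes the dihedral group of order $16$. We make no claim of priority for this point; see \cite{CTZ} for a recent revision of the tables in characteristic $0$.
\end{remark}

\begin{remark}
Over $\mathbb{Q}$, the groups in degree $2$ are $2\times G$ with $G=1,2,3,4,2^2,\frakS_3,D_8,\frakS_4$, and the groups in degree $1$ are $2,4,6,2^2,D_8,D_{12}$. Over $\mathbb{R}$, one removes $G=3$ and $G=4$ from the first list and $6$ from the second.
\end{remark}

\clearpage
\section*{Appendix}

In both tables, a comma between conditions means ``and''. The entry ``any'' means that there is no condition, and a dash means that the group does not occur. Recall that $\sfZ_n$ says that $k$ has a cyclic extension of degree $n$, and $\sfS_m$ says that $x^2+my^2=-1$ is solvable in $k$.

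\begin{table}[h!]
\centering
$\begin{array}{|c|c|c|}\hline
G&p\ne3&p=3\\ \hline\hline
1,\ 2,\ 2^2,\ \frakS_3,\ \frakS_4&\text{any}&\text{any}\\ \hline
3&\omega\in k\text{ or }\sfZ_3&\text{any}\\ \hline
4&\sfZ_4\text{ or }(i\in k,\ \sfZ_3)&\sfZ_4\text{ or }(i\in k,\ \sfZ_3)\\ \hline
6&\omega\in k&\sfZ_2\text{ or $\frakA_4$ is a Galois group over $k$}\\ \hline
7&p\ne7,\ \sqrt{-7}\in k,\ \sfZ_7&i\in k,\ \sfZ_7\\ \hline
8,\ 2\times4,\ 4^2&i\in k,\ \sfZ_2&i\in k,\ \sfZ_2\\ \hline
D_8&\text{any}&k\ne\bbF_3\\ \hline
Q_8&i\notin k,\ \sfS_1&i\notin k,\ k\ne\bbF_3\\ \hline
9&\zeta_9\in k&-\\ \hline
3^2&-&\sfZ_3,\ k\ne\bbF_3\\ \hline
12&\zeta_{12}\in k,\ \sfZ_3&i\in k,\ \sfZ_6\\ \hline
4\circ D_8&i\in k,\ k\ne\bbF_5&i\in k\\ \hline
3\times\frakS_3&-&\sfZ_3\\ \hline
\SL_2(3)&\omega\in k,\ i\notin k&i\notin k\\ \hline
4\wr2&i\in k,\ \sfZ_2&-\\ \hline
4\circ\SL_2(3)&\zeta_{12}\in k&-\\ \hline
\calH:2&-&k\ne\bbF_3,\ k\ne\bbF_9\\ \hline
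4^2:\frakS_3&i\in k&-\\ \hline
\GU_2(3)&-&i\in k,\ \sfZ_2\\ \hline
\calH:4&-&i\in k,\ \sfZ_3\\ \hline
{\rm L}_2(7)&p\ne7,\ \sqrt{-7}\in k&-\\ \hline
{\rm U}_3(3)&-&i\in k\\ \hline
\end{array}$
\medskip
\caption{Automorphism groups $2\times G$ of del Pezzo surfaces of degree $2$ over $k$}
\label{tbl:dp2}
\end{table}

\begin{table}[p]
\centering
$\begin{array}{|c|c|c|c|}\hline
\Aut(X)&p\ne3,5&p=5&p=3\\ \hline\hline
2,\ 4,\ 2^2,\ D_8&\text{any}&\text{any}&\text{any}\\ \hline
6&\omega\in k\text{ or }\sfZ_3\text{ or }\sfZ_4&\text{any}&\text{any}\\ \hline
8&\sqrt{-2}\in k,\ \sfZ_2&\omega\in k,\ \sfZ_2&\sfZ_2\\ \hline
2\times4&i\in k&\text{any}&i\in k\\ \hline
Q_8&\sfS_1&\text{any}&k\ne\bbF_3\\ \hline
10&\zeta_5\in k&\sfZ_5&\zeta_5\in k\\ \hline
12&\omega\in k,\ \sfZ_2&\omega\in k,\ \sfZ_2&\sfZ_6\\ \hline
2\times6&\omega\in k&\omega\in k&\text{any}\\ \hline
D_{12}&\text{any}&\text{any}&-\\ \hline
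\Dic_{12}&\omega\notin k,\ \sfS_3&\omega\notin k&\text{any}\\ \hline
\SD_{16}&\sqrt{-2}\in k&\omega\in k&\sfZ_2\\ \hline
3\times6&\omega\in k,\ (\sfZ_2\text{ or }\sfZ_3)&\omega\in k,\ (\sfZ_2\text{ or }\sfZ_3)&k\ne\bbF_3\\ \hline
20&\zeta_{20}\in k&-&\zeta_5\in k,\ \sfZ_2\\ \hline
\Dic_{20}&-&\text{any}&-\\ \hline
24&\omega\in k,\ \sqrt{-2}\in k,\ \sfZ_2&\omega\in k,\ \sfZ_2&-\\ \hline
2\times12&\zeta_{12}\in k&\omega\in k&-\\ \hline
3:8&-&-&\sfZ_2\\ \hline
3\times D_8&\omega\in k&\omega\in k&\sfZ_3\\ \hline
3:D_8,\ 3\times D_{12}&\omega\in k&\omega\in k&-\\ \hline
\SL_2(3)&\omega\in k\text{ or }(\sqrt{-2}\notin k,\ \sfS_1)&\omega\in k&\text{any}\\ \hline
30&\zeta_{15}\in k&\omega\in k,\ \sfZ_5&\zeta_5\in k,\ \sfZ_3\\ \hline
6^2&\omega\in k,\ (\sfZ_2\text{ or }\sfZ_3)&\omega\in k,\ (\sfZ_2\text{ or }\sfZ_3)&-\\ \hline
\GL_2(3)&\omega\notin k,\ \sqrt{-2}\in k&-&-\\ \hline
3:\SD_{16}&-&-&\text{any}\\ \hline
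5\times\Dic_{12}&-&-&\zeta_5\in k\\ \hline
6\wr2&\omega\in k&-&-\\ \hline
3\times\SL_2(3)&\omega\in k,\ \sqrt{-2}\notin k&-&-\\ \hline
\SL_2(5)&-&\omega\notin k&-\\ \hline
3\times\GL_2(3)&\omega\in k,\ \sqrt{-2}\in k&-&-\\ \hline
\GU_2(5)&-&\omega\in k&-\\ \hline
\end{array}$
\medskip
\caption{Automorphism groups of del Pezzo surfaces of degree $1$ over $k$}
\label{tbl:dp1}
\end{table}

\clearpage
\begin{thebibliography}{99}

\bibitem{Boitrel} A. Boitrel, \emph{Del Pezzo surfaces of degree 5 over perfect fields}, preprint, 2023.

\bibitem{CTZ} I. Cheltsov, Yu. Tschinkel, Zh. Zhang, \emph{Birational geometry of actions on del Pezzo surfaces}, arXiv:2604.20425.

\bibitem{ATLAS} J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{CAG} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

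\bibitem{DD} I. Dolgachev, A. Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. 83 (2019); arXiv:1712.01167.

\bibitem{DI} I. Dolgachev, V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, arXiv:math/0610595.

\bibitem{DM} I. Dolgachev, G. Martin, \emph{Automorphisms of del Pezzo surfaces in odd characteristic}, arXiv:2303.16170.

\bibitem{DMeven} I. Dolgachev, G. Martin, \emph{Automorphisms of del Pezzo surfaces in characteristic 2}, arXiv:2209.09082.

\bibitem{Elkies} N. Elkies, \emph{The Klein quartic in number theory}, in: The eightfold way, MSRI Publ. 35, Cambridge University Press, 1999, 51--101.

\bibitem{Kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, American Mathematical Society, 2005.

\bibitem{LRRS} R. Lercier, C. Ritzenthaler, F. Rovetta, J. Sijsling, \emph{Parametrizing the moduli space of curves and applications to smooth plane quartics over finite fields}, arXiv:1403.0562.

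\bibitem{LG} E. Lorenzo Garc\'ia, \emph{Twists of non-hyperelliptic curves of genus 3}, arXiv:1604.02410.

\bibitem{MT} S. Meagher, J. Top, \emph{Twists of genus three curves over finite fields}, Finite Fields Appl. 16 (2010), 347--368.

\bibitem{Poonen} B. Poonen, \emph{Varieties without extra automorphisms III: hypersurfaces}, Finite Fields Appl. 11 (2005), 230--268.

\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Smith4} J. M. Smith, \emph{Automorphisms of quartic del Pezzo surfaces in characteristic zero}, arXiv:2308.07904.

\bibitem{Smith3} J. M. Smith, \emph{Groups acting on cubic surfaces in characteristic zero}, arXiv:2401.15735.

\bibitem{Vikulova} A. Vikulova, \emph{The most symmetric smooth cubic surface}, arXiv:2407.09997.

\bibitem{Whaples} G. Whaples, \emph{Algebraic extensions of arbitrary fields}, Duke Math. J. 24 (1957), 201--204.

\bibitem{Yasinsky} E. Yasinsky, \emph{Automorphisms of real del Pezzo surfaces and the real plane Cremona group}, arXiv:1912.10980.

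\bibitem{Zaitsev} A. Zaitsev, \emph{Forms of del Pezzo surfaces of degree 5 and 6}, Sb. Math. 214 (2023), 816--831.

\end{thebibliography}

\end{document}
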